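\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\oq}{{\rm oq}}
\newcommand{\GH}{{\rm GH}}
\newcommand{\rH}{{\rm H}}
\newcommand{\q}{{\rm q}}
\newcommand{\CQM}{{\rm CQM}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Equivalence of quantum Gromov-Hausdorff distances]{A short proof of the
equivalence of two quantum Gromov-Hausdorff distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Li's theorem that the order-unit quantum
Gromov-Hausdorff distance is a metric Lipschitz equivalent to Rieffel's
distance, and we lower the constants $5$ and $\frac52$ in that theorem to $3$
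and $2$. The proof rests on the fact that the support function of a state space
is a translate of the norm. We also give a short proof of Li's criteria for
convergence in continuous fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro:sec}

In \cite{Rieffel04} Rieffel defined a metric $\dist_{\q}$ on the set $\CQM$ of
isometry classes of compact quantum metric spaces. It measures how close
together two state spaces can be placed. In \cite{Li06} Li proposed to compare
instead certain balls $\cD(A)$ in the order-unit spaces themselves, after
embedding these spaces in a common normed space. This leads to the order-unit
distance $\dist_{\oq}$, and to a variant $\dist^R_{\oq}$ on the set $\CQM^R$ of
classes of radius at most $R$. The main theorem of \cite{Li06} says that the two
approaches are equivalent. We prove it in the following form.

\begin{theorem} \label{main:thm}
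The distance $\dist_{\oq}$ is a metric on $\CQM$, and
\[
\frac13\,\dist_{\oq}\le \dist_{\q}\le 3\,\dist_{\oq}.
\]
For every $R\ge 0$ the distance $\dist^R_{\oq}$ is a metric on $\CQM^R$, and on
this set
\[
\frac12\,\dist^R_{\oq}\le \dist_{\q}\le 2\,\dist^R_{\oq}.
\]
\end{theorem}

In \cite[Theorem 1.1]{Li06} the constants on the right are $5$ and $\frac52$,
and their optimality is left open. We make no claim that $3$ and $2$ are
optimal.

The difficulty lies in the upper bounds for $\dist_{\q}$. The common normed
space carries no order, and the two order units are only close to each other in
it. Li passes to closed Lip-norms, builds a bridge from a quotient norm, extends
a state of one space to the common space, and repairs its restriction to the
other space by a Jordan decomposition of measures
\cite[Proposition 4.10, Lemma 4.11]{Li06}. The lower bounds go through a second
formula for $\dist_{\q}$, and the triangle inequality through a separate
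amalgamation \cite[Propositions 4.7 and 4.8, Lemma 4.5]{Li06}. We know of no
other proof. Kaad and Kyed \cite{KK21} quote the comparison from \cite{Li06}.
Kerr and Li \cite{KL09} carry Li's arguments over to operator systems, but they
use unital order embeddings, for which this difficulty does not arise.

Our proof compares numbers rather than states. Let $m(a)$ be the largest value
of $a$ at a state. Then $m$ and the norm determine each other:
\[
\|a\|=\max(m(a),m(-a)),\qquad m(a)=\|a+re\|-r\quad\text{if }\|a\|\le r.
\]
Two state spaces are close exactly when their functions $m$ nearly agree
(Lemma~\ref{support:lemma}). Two normed spaces can be placed close together
when their norms nearly agree (Lemma~\ref{glue:lemma}). So the first identity
gives the lower bounds, and the second reduces the upper bounds to the triangle
inequality for a norm. Closures, bridges, measures and the second formula for
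$\dist_{\q}$ are not needed. Both halves of Theorem~\ref{main:thm} come from one
symmetric estimate, Proposition~\ref{compare:prop}.

The two lemmas are classical in substance, and each is proved below in a few
lines. The first is a form of H\"ormander's description of the Hausdorff
distance by support functions \cite{Hormander55}. Estimates like its easy
direction are familiar from Latr\'emoli\`ere's work \cite{Latremoliere15}. The
second uses the construction of Kalton and Ostrovskii
\cite[Theorem 2.3]{KO99}, which also appears in \cite[Lemma 7.2]{Li06}. The set
$X$ in the proof of Proposition~\ref{compare:prop} and the rescaling
\eqref{shrink:eq} are taken from Li's proof. No result of \cite{Li06} is
assumed.

Lemma~\ref{glue:lemma} also shortens the proof of Li's convergence criteria
\cite[Theorems 1.2 and 7.1]{Li06}, on which the applications in \cite{Li06} are
based. It replaces the embedding of a whole field into one normed space.

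\begin{theorem} \label{criteria:thm}
Let $(\{(A_t,L_t)\}_{t\in T},\Gamma)$ be a continuous field of compact quantum
metric spaces, and let $t_0\in T$. Suppose that the values at $t_0$ of
$f_1,f_2,\ldots\in\Gamma$ form a dense subset of $\cD(A_{t_0})$. The following
conditions are equivalent:

(i) $\lim_{t\to t_0}\dist_{\oq}(A_t,A_{t_0})=0$;

(ii) $\lim_{t\to t_0}\dist_{\GH}(\cD(A_t),\cD(A_{t_0}))=0$;

(iii) for each $\varepsilon>0$ there is an $N$ such that, for all $t$ near
$t_0$, every point of $\cD(A_t)$ is at distance less than $\varepsilon$ from one
of $(f_1)_t,\ldots,(f_N)_t$.

\noindent
For any $R\ge0$ the same holds with $\dist^R_{\oq}$ and $\cD_R$ in place of
$\dist_{\oq}$ and $\cD$.
\end{theorem}

Section~\ref{prelim:sec} collects the definitions and the background facts.
Theorem~\ref{main:thm} is proved in Section~\ref{equiv:sec}.
Section~\ref{field:sec}, which is not needed for that proof, is devoted to
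Theorem~\ref{criteria:thm}.

\section{Preliminaries}
\label{prelim:sec}

In this section we fix notation and recall the two distances. All vector spaces
are real. We write $\dist_{\rH}$ and $\dist_{\GH}$ for the Hausdorff and
Gromov-Hausdorff distances, and $\dist(y,Y)$ for the distance from a point to a
set.

Let $(A,e_A)$ be an order-unit space. Its state space $S(A)$ consists of the
linear functionals $p$ with $p(e_A)=1=\|p\|$, and
$\|a\|=\max_{p\in S(A)}|p(a)|$ by Kadison's theorem \cite{Alfsen71}. Set
\[
m(a)=\max_{p\in S(A)}p(a).
\]
We use the same letter $m$ on every order-unit space. This function is
sublinear, $m(a+\lambda e_A)=m(a)+\lambda$ for $\lambda\in\Rb$, and
\begin{equation} \label{norm:eq}
\|a\|=\max(m(a),m(-a)).
\end{equation}
If $\|a\|\le r$, then $a+re_A$ is nonnegative at every state. Hence
\begin{equation} \label{shift:eq}
m(a)=\|a+re_A\|-r\qquad\text{whenever }\|a\|\le r.
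\end{equation}

A \emph{Lip-norm} on $A$ is a seminorm $L$ with kernel $\Rb e_A$ such that
\[
\rho_L(p,q)=\sup\{|p(a)-q(a)|:L(a)\le1\}
\]
metrizes the weak-$*$ topology of $S(A)$. A \emph{compact quantum metric space}
is an order-unit space $A$ with a Lip-norm $L_A$. Its \emph{radius} $r_A$ is
half the diameter of $S(A)$. Two such spaces are \emph{isometric} if their state
spaces are affinely isometric (see \cite[Corollary 6.4]{Rieffel04}). For
$r\ge0$ put
\[
\cE(A)=\{a\in A:L_A(a)\le1\},\qquad \cD_r(A)=\{a\in\cE(A):\|a\|\le r\},
\]
and let $\cD(A)=\cD_{r_A}(A)$. Each $\cD_r(A)$ is totally bounded, by the
Arzel\`a-Ascoli theorem on $S(A)$. By definition $2r_A$ is the supremum of
$m(a)+m(-a)$ over $a\in\cE(A)$. Subtracting from $a$ the midpoint of its range
on $S(A)$, we get
\begin{equation} \label{center:eq}
\cE(A)=\cD_r(A)+\Rb e_A\qquad\text{for } r\ge r_A.
\end{equation}
Multiplying $a$ by $r/\|a\|$ when $\|a\|>r$, we get
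\begin{equation} \label{shrink:eq}
\dist(a,\cD_r(A))\le\max(\|a\|-r,0)\qquad\text{for } a\in\cE(A).
\end{equation}

Let $A$ and $B$ be compact quantum metric spaces. The order-unit space
$A\oplus B$ has unit $(e_A,e_B)$ and norm $\max(\|a\|,\|b\|)$. A Lip-norm $L$ on
it is \emph{admissible} if $L_A(a)=\inf_bL(a,b)$ and $L_B(b)=\inf_aL(a,b)$. In
that case $S(A)$ and $S(B)$ sit isometrically in $S(A\oplus B)$
\cite[Proposition 3.1]{Rieffel04}. Rieffel's distance is
\[
\dist_{\q}(A,B)=\inf\{\dist^{\rho_L}_{\rH}(S(A),S(B)):L\text{ admissible}\}.
\]
We use two foundational results about these notions, both of which are also
used in \cite{Li06}.

\begin{theorem}[Rieffel] \label{Rieffel:thm}
(a) \cite[Theorem 1.8]{Rieffel98} Let $L$ be a seminorm with kernel $\Rb e$ on
an order-unit space $(C,e)$. If the image of $\{L\le1\}$ in $C/\Rb e$ is totally
bounded for the quotient norm, then $L$ is a Lip-norm.

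(b) \cite[Theorem 7.8]{Rieffel04} $\dist_{\q}$ is a metric on $\CQM$. In
particular it is finite, and $\dist_{\q}(A,B)=0$ exactly when $A$ and $B$ are
isometric.
\end{theorem}

It is convenient to treat the two distances of \cite[Definition 4.2]{Li06}
together. A normed space \emph{contains} $A$ if it comes with a linear isometric
embedding of $A$, which we omit from the notation.

\begin{definition} \label{oq:def}
For $r,s\ge0$ let
\[
\dist^{r,s}_{\oq}(A,B)=\inf_V\,\max\bigl(\dist^V_{\rH}(\cD_r(A),\cD_s(B)),\
\|re_A-se_B\|\bigr),
\]
where $V$ runs over the normed spaces containing $A$ and $B$. Li's distances are
$\dist_{\oq}(A,B)=\dist^{r_A,r_B}_{\oq}(A,B)$ and
$\dist^R_{\oq}(A,B)=\dist^{R,R}_{\oq}(A,B)$.
\end{definition}

\section{Equivalence of the distances}
\label{equiv:sec}

In this section we prove Theorem~\ref{main:thm}. Throughout, $A$ and $B$ are
compact quantum metric spaces. We begin with the two lemmas.

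\begin{lemma} \label{support:lemma}
Let $L$ be an admissible Lip-norm on $A\oplus B$, and let $c\ge0$. Then
$\dist^{\rho_L}_{\rH}(S(A),S(B))\le c$ if and only if
$|m(a)-m(b)|\le cL(a,b)$ for all $(a,b)$.
\end{lemma}
\begin{proof}
For $p\in S(A)$ and $q\in S(B)$, the inequality $\rho_L(p,q)\le c$ means that
$p(a)-q(b)\le cL(a,b)$ for all $(a,b)$. If the Hausdorff distance is at most
$c$, then by compactness every $p$ has such a $q$, so $m(a)\le m(b)+cL(a,b)$.
The other inequality follows by symmetry.

Conversely, let $p\in S(A)$. Then $p(a)\le m(b)+cL(a,b)$ for all $(a,b)$. The
Hahn-Banach theorem, applied on $A\oplus B\oplus B$ to the functional
$(a,b,0)\mapsto p(a)$, gives a linear functional $q$ on $B$ with
\[
p(a)+q(b')\le m(b+b')+cL(a,b)\qquad\text{for all }a,b,b'.
\]
Taking $a=0$ and $b=0$ we get $q\le m$. So $\|q\|\le1$ and $q(e_B)=1$, and $q$
is a state. Taking $b'=-b$ we get $\rho_L(p,q)\le c$. The same argument applies
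with $A$ and $B$ interchanged.
\end{proof}

\begin{lemma} \label{glue:lemma}
Let $u:E\to U$ and $w:E\to W$ be linear maps from a vector space to normed
spaces. Let $M$ be a seminorm on $E$ with
$\bigl|\|u(x)\|-\|w(x)\|\bigr|\le M(x)$ for all $x$. Then there is a normed
space containing $U$ and $W$ in which $\|u(x)-w(x)\|\le M(x)$ for all $x$.
\end{lemma}
\begin{proof}
Give $U\oplus W$ the seminorm
\[
\|(y,z)\|_*=\inf_{x\in E}\bigl(\|y-u(x)\|+\|z+w(x)\|+M(x)\bigr).
\]
When $z=0$ the sum is at least $\|y-u(x)\|+\|u(x)\|\ge\|y\|$, and it equals
$\|y\|$ at $x=0$. Thus $\|(y,0)\|_*=\|y\|$, and likewise $\|(0,z)\|_*=\|z\|$.
Also $\|(u(x),-w(x))\|_*\le M(x)$. Now divide by the kernel of $\|\cdot\|_*$.
\end{proof}

\begin{proposition} \label{compare:prop}
If $r\ge r_A$ and $s\ge r_B$, then
\begin{align}
\dist_{\q}(A,B)&\le 2\,\dist^{r,s}_{\oq}(A,B)+|r-s|, \label{upper:eq}\\
\dist^{r,s}_{\oq}(A,B)&\le 2\,\dist_{\q}(A,B)+|r-s|. \label{lower:eq}
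\end{align}
\end{proposition}
\begin{proof}
We prove \eqref{upper:eq} first. Let $V$ be a normed space containing $A$ and
$B$, let $d$ be larger than the maximum in Definition~\ref{oq:def}, and let
$\varepsilon>0$. Set
\begin{align*}
X&=\{(a,b)\in\cD_r(A)\times\cD_s(B):\|a-b\|\le d\},\\
K&=X+\Rb(e_A,e_B)+[-\varepsilon,\varepsilon](e_A,0).
\end{align*}
For $(a,b)\in X$, the identity \eqref{shift:eq} gives
\[
|m(a)-m(b)|\le\|(a+re_A)-(b+se_B)\|+|r-s|\le 2d+|r-s|.
\]
Hence $|m(a)-m(b)|\le c:=2d+|r-s|+\varepsilon$ on $K$.

The set $K$ is convex and symmetric. It contains $(e_A,e_B)$,
$(\varepsilon e_A,0)$, and small multiples of $(a,0)$ and $(0,b)$ for
$a\in\cD_r(A)$ and $b\in\cD_s(B)$. So it spans $A\oplus B$ by
\eqref{center:eq}, and its Minkowski functional
$L(x)=\inf\{\lambda>0:x\in\lambda K\}$ is a seminorm. Since $X$ is totally
bounded, $\{L\le1\}\subseteq 2K$ is totally bounded modulo $\Rb(e_A,e_B)$. In
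particular the kernel of $L$ is exactly $\Rb(e_A,e_B)$, and $L$ is a Lip-norm by
Theorem~\ref{Rieffel:thm}(a). By the choice of $d$, the set $X$ projects onto
$\cD_r(A)$ and onto $\cD_s(B)$. So $K$ projects onto $\cE(A)$ and onto $\cE(B)$
by \eqref{center:eq}, and therefore $L$ is admissible.

By homogeneity $|m(a)-m(b)|\le cL(a,b)$ for all $(a,b)$.
Lemma~\ref{support:lemma} now gives $\dist_{\q}(A,B)\le c$, and
\eqref{upper:eq} follows.

For \eqref{lower:eq}, let $L$ be any admissible Lip-norm, and let
$d=\dist^{\rho_L}_{\rH}(S(A),S(B))$. Lemma~\ref{support:lemma} and
\eqref{norm:eq} give $\bigl|\|a\|-\|b\|\bigr|\le dL(a,b)$. By
Lemma~\ref{glue:lemma} with $E=A\oplus B$, there is a normed space containing
$A$ and $B$ in which $\|a-b\|\le dL(a,b)$ for all $(a,b)$. In this space
$e_A=e_B$, so $\|re_A-se_B\|=|r-s|$. If $a\in\cD_r(A)$ and $L_A(a)<1$, choose
$b$ with $L(a,b)\le1$. Then $b\in\cE(B)$, $\|a-b\|\le d$ and $\|b\|\le r+d$, so
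by \eqref{shrink:eq}
\[
\dist(a,\cD_s(B))\le 2d+|r-s|.
\]
Such elements $a$ are dense in $\cD_r(A)$, and the roles of $A$ and $B$ are
symmetric. This proves \eqref{lower:eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
The inequalities for $\dist^R_{\oq}$ are the case $r=s=R$ of
Proposition~\ref{compare:prop}. Those for $\dist_{\oq}$ follow from the case
$r=r_A$, $s=r_B$, since $|r_A-r_B|$ is bounded by both distances. Indeed,
$|r_A-r_B|\le\|r_Ae_A-r_Be_B\|$ in every normed space containing $A$ and $B$,
and the diameters of $S(A)$ and $S(B)$ differ by at most twice their Hausdorff
distance.

By these inequalities and Theorem~\ref{Rieffel:thm}(b), the distances
$\dist_{\oq}$ and $\dist^R_{\oq}$ are finite and vanish exactly on isometric
pairs. They are clearly symmetric. Finally, suppose that $U$ contains $A$ and
$B$, and that $W$ contains $B$ and a third compact quantum metric space $C$.
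Lemma~\ref{glue:lemma} with $E=B$ and $M=0$ gives a normed space containing $U$
and $W$ in which the two copies of $B$ coincide. There both terms of the maximum
in Definition~\ref{oq:def} obey the triangle inequality, and hence so do
$\dist_{\oq}$ and $\dist^R_{\oq}$. They therefore define metrics on $\CQM$ and
$\CQM^R$.
\end{proof}

\section{Convergence in continuous fields}
\label{field:sec}

In this section we prove Theorem~\ref{criteria:thm}. A \emph{continuous field of
compact quantum metric spaces} \cite[Definition 6.4]{Li06} consists of compact
quantum metric spaces $(A_t,L_t)$ indexed by a locally compact Hausdorff space
$T$, and a vector space $\Gamma$ of sections $t\mapsto f_t\in\overline{A_t}$ of
their completions. We need only the following parts of the definition.

(F1) The unit section $e$ lies in $\Gamma$, and $t\mapsto\|f_t\|$ is continuous
for all $f\in\Gamma$.

(F2) For $t_0\in T$, $a\in A_{t_0}$ and $\varepsilon>0$ there is a $g\in\Gamma$
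with $\|g_{t_0}-a\|<\varepsilon$ such that $g_t\in A_t$ and
$L_t(g_t)<L_{t_0}(a)+\varepsilon$ for $t$ near $t_0$.

\noindent
Here ``near $t_0$'' means throughout some neighborhood of $t_0$. To cover both
versions of the theorem, let $R_t$ denote either $r_{A_t}$ or the constant $R$,
and put $\cD_t=\cD_{R_t}(A_t)$. The next lemma is a local substitute for
\cite[Proposition 6.16]{Li06}.

\begin{lemma} \label{lift:lemma}
If $f\in\Gamma$ and $f_{t_0}\in\cD_{t_0}$, then $\dist(f_t,\cD_t)\to0$ as
$t\to t_0$.
\end{lemma}
\begin{proof}
Let $\Gamma_1$ be the set of $g\in\Gamma$ with $g_t\in\cE(A_t)$ for $t$ near
$t_0$. By (F2), applied to elements with $L_{t_0}(a)<1$, the values at $t_0$ of
these sections are dense in $\cE(A_{t_0})$. For $g\in\Gamma_1$ the functions
$t\mapsto m(\pm g_t)$ are continuous at $t_0$ by \eqref{shift:eq} and (F1).
Hence $\liminf_{t\to t_0}2r_{A_t}\ge m(g_{t_0})+m(-g_{t_0})$. Taking the
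supremum over $g$, we see that $t\mapsto R_t$ is lower semi-continuous at $t_0$.

Given $\varepsilon>0$, pick $g\in\Gamma_1$ with
$\|g_{t_0}-f_{t_0}\|<\varepsilon$. For $t$ near $t_0$ we have
$\|g_t-f_t\|<\varepsilon$ and $\|g_t\|<R_t+\varepsilon$. So
$\dist(f_t,\cD_t)<2\varepsilon$ by \eqref{shrink:eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criteria:thm}]
(i)$\Rightarrow$(ii) is immediate from Definition~\ref{oq:def}.

(ii)$\Rightarrow$(iii). We adapt the usual proof that a compact metric space is
not isometric to a proper subset of itself \cite[Section 1.6]{BBI01}. Let
$P_t(\eta)$ be the largest size of an $\eta$-separated subset of $\cD_t$, that
is, one whose mutual distances exceed $\eta$. Fix $\varepsilon>0$. The function
$P_{t_0}$ is monotone and integer-valued, so there are
$0<\eta'<\eta<\varepsilon$ with $P_{t_0}(\eta')=P_{t_0}(\eta)=:k$. By density
there are a set $I$ of $k$ indices and a number $0<\kappa<\varepsilon-\eta$ such
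that the points $(f_n)_{t_0}$, $n\in I$, are $(\eta+2\kappa)$-separated.

For $t$ near $t_0$ the points $(f_n)_t$, $n\in I$, are still
$(\eta+2\kappa)$-separated. By Lemma~\ref{lift:lemma} each is within $\kappa$ of
some $a_n\in\cD_t$, and by (ii) we have
$2\,\dist_{\GH}(\cD_t,\cD_{t_0})<\eta-\eta'$. The last inequality gives
$P_t(\eta)\le P_{t_0}(\eta')=k$. So $\{a_n:n\in I\}$ is a maximal
$\eta$-separated subset of $\cD_t$. Every point of $\cD_t$ is therefore within
$\eta$ of some $a_n$, and within $\eta+\kappa<\varepsilon$ of $(f_n)_t$. Take
$N=\max I$.

(iii)$\Rightarrow$(i). Given $\varepsilon>0$, take $N$ as in (iii). By
Lemma~\ref{lift:lemma}, the Hausdorff distance between $\cD_t$ and
$\{(f_1)_t,\ldots,(f_N)_t\}$ is at most $\varepsilon$ for $t$ near $t_0$,
including $t=t_0$. Put $f_0=e$, and let $u_t(x)=\sum_{n=0}^Nx_n(f_n)_t$ for
$x\in\Rb^{N+1}$. By (F1) the seminorms $\|u_t(\cdot)\|$ are equicontinuous for
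$t$ near $t_0$ and converge pointwise as $t\to t_0$. So they converge uniformly
on the unit sphere, and for $t$ near $t_0$
\[
\bigl|\|u_t(x)\|-\|u_{t_0}(x)\|\bigr|\le\varepsilon\|x\|_1
\qquad\text{for all }x.
\]
Lemma~\ref{glue:lemma} gives a normed space containing $\overline{A_t}$ and
$\overline{A_{t_0}}$ in which $\|(f_n)_t-(f_n)_{t_0}\|\le\varepsilon$ for
$0\le n\le N$. In this space $\dist_{\rH}(\cD_t,\cD_{t_0})\le3\varepsilon$.
Since $R_t$ is the largest norm of an element of $\cD_t$, it follows that
$|R_t-R_{t_0}|\le3\varepsilon$. Thus
$\|R_te_t-R_{t_0}e_{t_0}\|\le(3+R_{t_0})\varepsilon$, and
$\dist^{R_t,R_{t_0}}_{\oq}(A_t,A_{t_0})\le(3+R_{t_0})\varepsilon$ for $t$ near
$t_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alfsen71} E. M. Alfsen, \emph{Compact Convex Sets and Boundary
Integrals}, Springer-Verlag, New York, 1971.

\bibitem{BBI01} D. Burago, Y. Burago and S. Ivanov, \emph{A Course in Metric
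Geometry}, Graduate Studies in Mathematics 33, Amer. Math. Soc., Providence, RI,
2001.

\bibitem{Hormander55} L. H\"ormander, Sur la fonction d'appui des ensembles
convexes dans un espace localement convexe, \emph{Ark. Mat.} {\bf 3} (1955),
181--186.

\bibitem{KK21} J. Kaad and D. Kyed, Dynamics of compact quantum metric spaces,
\emph{Ergodic Theory Dynam. Systems} {\bf 41} (2021), 2069--2109.
arXiv:1904.13278.

\bibitem{KO99} N. J. Kalton and M. I. Ostrovskii, Distances between Banach
spaces, \emph{Forum Math.} {\bf 11} (1999), 17--48. arXiv:math/9709211.

\bibitem{KL09} D. Kerr and H. Li, On Gromov-Hausdorff convergence for operator
metric spaces, \emph{J. Operator Theory} {\bf 62} (2009), 83--109.
arXiv:math/0411157.

\bibitem{Latremoliere15} F. Latr\'emoli\`ere, The dual Gromov-Hausdorff
propinquity, \emph{J. Math. Pures Appl.} {\bf 103} (2015), 303--351.
arXiv:1311.0104.

\bibitem{Li06} H. Li, Order-unit quantum Gromov-Hausdorff distance,
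\emph{J. Funct. Anal.} {\bf 231} (2006), 312--360. arXiv:math/0312001.

\bibitem{Rieffel98} M. A. Rieffel, Metrics on states from actions of compact
groups, \emph{Doc. Math.} {\bf 3} (1998), 215--229. arXiv:math/9807084.

\bibitem{Rieffel04} M. A. Rieffel, Gromov-Hausdorff distance for quantum metric
spaces, \emph{Mem. Amer. Math. Soc.} {\bf 168} (2004), no. 796, 1--65.
arXiv:math/0011063.

\end{thebibliography}

\end{document}
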